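\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\setenumerate[1]{label=\rm(\it{\roman{*}}\rm),leftmargin=*}
\newcommand{\sd}{\succsim^{SD}}
\newcommand{\slack}{\operatorname{slack}}
\newcommand{\loss}{\operatorname{loss}}

\begin{document}

\title{Tight Bounds for Maximin Fair Assignment\\ under Ordinal Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ agents who rank $m$ indivisible objects and whose preferences
over bundles are only assumed to be responsive to their rankings. An agent
receives her 1-out-of-$d$ maximin share if, however she splits the objects into
$d$ bundles, she likes her allocation at least as much as one of them. It is
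known that in this model no $d$ works for all $m$. We determine how large $d$
has to be. An assignment giving every agent her share always exists for
\[
  d=n+O\bigl(\log m\cdot\log(2+n/\log m)\bigr).
\]
For $n^3\le m\le 2^n$, the second term is optimal up to a constant factor, even
if the agents have a common ranking and only two different preferences. In
particular, it is $\Theta(\log^2 n)$ when $m\ge n^3$ is polynomial in $n$, and
$d=(1+o(1))n$ is achievable exactly when $m=2^{o(n)}$. The same tight bound
describes how many agents may have to go without their 1-out-of-$n$ share. The
assignment is computed in polynomial time from one ranking and one partition per
agent. The guarantee extends to unequal entitlements and is compatible with
Pareto optimality.
\end{abstract}

\maketitle

\section{Introduction}

In the assignment problem, a set $O$ of $m$ indivisible objects is divided among
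a set $N=\{1,\dots,n\}$ of agents without money. Often the agents can rank the
objects but cannot attach numbers to them. \citet{AGMW15} developed a theory of
fairness for this setting, based on the \emph{stochastic dominance (SD)}
relation. They showed that SD coincides with the \emph{responsive} set
extension: a bundle improves when an object is added or is replaced by a better
one. They also observed that even their weakest notion of proportionality may be
unachievable, and they looked for concepts that can always be met. Their optimal
proportionality replaces the share $1/n$ by the best feasible share $1/\alpha$.
However, $\alpha$ is already infinite when two agents have the same unique
favorite object.

This leaves a basic question. \emph{How close to a $1/n$ share can every agent be
guaranteed when preferences are ordinal?} The standard way of making the question
precise is due to \citet{Bud11}. An agent splits the objects into $d$ bundles and
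is promised something at least as good as the worst of them. This is her
\emph{1-out-of-$d$ maximin share (MMS)}. The definition only compares bundles,
so it needs no utilities. The closer $d$ is to $n$, the stronger the promise.

The known positive results on this share assume additive utilities. Responsive
preferences are much more general: they allow complementarities and diminishing
returns, provided that the ranking of single objects is respected. For them,
\citet{HSS22} showed that no value of $d$ works for every number of objects. We
show that this failure needs exponentially many objects, and we find the correct
order of $d-n$ below that point.

\paragraph{Contributions}

Let $\slack(n,m)$ be the least $c\ge0$ such that every instance with $n$
responsive agents and $m$ objects has an assignment giving every agent her
1-out-of-$(n+c)$ MMS. Let $\loss(n,m)$ be the least $c$ such that every such
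instance has an assignment giving all but $c$ agents their 1-out-of-$n$ MMS.
Logarithms are to base $2$. Our main result is that, for $n^3\le m\le 2^n$,
\[
  \slack(n,m),\ \loss(n,m)\;=\;
  \Theta\!\left(\log m\cdot\log\Bigl(2+\frac{n}{\log m}\Bigr)\right).
\]

The upper bound (Corollary~\ref{cor:upper}) holds for all $n$ and $m$, and it has
a purely ordinal form. Each agent submits a ranking and a partition into $d$
bundles. In polynomial time we give each agent a bundle that SD dominates one of
the bundles she submitted. To our knowledge, this is the first nontrivial maximin
share guarantee for all responsive preferences that allows substantially more
objects than agents. The lower bound (Theorem~\ref{th:lower}) uses a common
strict ranking and two kinds of agents. Table~\ref{table:summary} summarizes the
results.

The bounds are not tight outside the stated range. For $m>2^n$ they leave a
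factor of $O(\log\log m)$, and for $m<n^3$ we do not give a matching lower bound.
The preferences in our lower bound are not additive, so it does not address the
corresponding question for additive utilities.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Number of objects & Least $d$ that can be guaranteed &\\
\midrule
any $m$ & $n+O(\log m\cdot\log(2+n/\log m))$ & Cor.~\ref{cor:upper}\\
$n^3\le m\le n^{O(1)}$ & $n+\Theta(\log^2 n)$ & Cor.~\ref{cor:upper}, Th.~\ref{th:lower}\\
$n^3\le m\le 2^n$ & $n+\Theta(\log m\cdot\log(2+n/\log m))$ & Cor.~\ref{cor:upper}, Th.~\ref{th:lower}\\
$m>2^n$, $n\ge2$ & $O(\log m)$ and $\Omega(\log m/\log\log m)$ & Cor.~\ref{cor:upper}, Prop.~\ref{prop:huge}\\
\bottomrule
\end{tabular}
\caption{Maximin share guarantees for $n$ agents with responsive preferences.}
\label{table:summary}
\end{table}

\section{Related work}

\citet{Bud11} obtained the 1-out-of-$(n+1)$ MMS by allowing a small excess in the
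supply of objects. With exact supply, the 1-out-of-$n$ MMS may be unachievable
even for additive utilities \citep{KPW18}. For additive utilities, guarantees
were proved for $d=2n-2$ \citep{AS22}, for $d=\lfloor 3n/2\rfloor$ \citep{HSS22},
and for $d=4\lceil n/3\rceil$ \citep{AGST24}. \citet{HS21} introduced the problem
of giving the exact share to as many agents as possible. Recently,
\citet{FG26a} and \citet{LLTWZ26} showed that the best multiplicative
approximation tends to $1$ as $n$ grows, and \citet{FG26b} studied guarantees
with a small redundancy in the number of agents. These positive results all
concern additive utilities. For arbitrary monotone preferences, \citet{Fei26}
showed that the exact share can be guaranteed when $m\le n+c\log n$, for some
constant $c>0$ and large $n$. The closest earlier result in our model is the
non-existence result in the appendix of \citet{HSS22}.

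Our proofs use several known ideas. The passage from positions in rankings to
actual objects by a picking sequence is due to \citet{BL16}. The upper bound
follows the pattern of grouping and rounding that \citet{KK82} introduced for bin
packing. Their grouping relies on item sizes, which are not available here. We
group by the relative growth of the fractional demand instead, and we pay for the
error by postponing a few agents. The postponed agents are served by iterated
rounding in the style of \citet{BF81} and \citet{KLRTVV87}.

The lower bound uses the three permutations of \citet{NNN12}. \citet{EPR13}
placed copies of these permutations at geometrically growing scales to show that
bin packing algorithms based on rounding up items lose $\Omega(\log^2 n)$ bins.
We borrow this stacking. For bin packing, it limits only a class of algorithms,
and the true gap is $O(\log n)$ \citep{HR17}. We turn it into a non-existence
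result. For this we need every agent to have an integral partition, and we add
agents whose demand is the same whichever bundle they receive.

\section{Preliminaries}

We assume $m\ge2$ and write $[t]=\{1,\dots,t\}$. Each agent $i$ has a weak order
$\succsim_i$ over $O$. An \emph{assignment} $p$ partitions $O$ into bundles
$p(1),\dots,p(n)$.

For bundles $S$ and $Q$, we write $S\sd_i Q$ if, for each object $o$, the bundle
$S$ contains at least as many objects weakly preferred to $o$ as $Q$ does.
Equivalently, there is an injection $f\colon Q\to S$ with $f(o)\succsim_i o$ for
all $o\in Q$ \citep[Theorem~1]{AGMW15}. Agent $i$ also has a complete and
transitive preference $\trianglerighteq_i$ over bundles. It is \emph{responsive}
if $S\sd_i Q$ implies $S\trianglerighteq_i Q$. Our positive results need nothing
more. The preferences in our negative results also satisfy the strict form of
responsiveness, in which adding an object or replacing one by a better one is a
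strict improvement.

An assignment $p$ gives agent $i$ her \emph{1-out-of-$d$ MMS} if every partition
of $O$ into $d$ possibly empty parts has a part $Q$ with
$p(i)\trianglerighteq_i Q$. It suffices to check this for one \emph{MMS
partition}, that is, a partition whose worst part is as good as possible. Merging
two parts cannot make the worst part worse. Hence the requirement becomes weaker
as $d$ grows.

\section{Maximin fairness under ordinal preferences}

In this section, we translate the existence of fair assignments into a selection
problem about subsets of $[m]$. For $B\subseteq[m]$ and $t\ge1$, let
$B(t)=|B\cap[t]|$. We call sets $B_i\subseteq[m]$, $i\in I$, \emph{compatible} if
\[
  \sum_{i\in I}B_i(t)\le t\qquad\text{for all }t\in[m].
\]
Compatible sets need not be disjoint, or even distinct.

Each agent numbers the objects from best to worst, breaking ties arbitrarily. The
\emph{positions} of a bundle are the numbers she gives to its objects.

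\begin{lemma}\label{lem:pick}
For each $i\in I\subseteq N$, let $Q_i$ be a bundle whose set of positions for
agent $i$ is $B_i$. If the sets $B_i$ are compatible, then an assignment $p$ with
$p(i)\sd_i Q_i$ for all $i\in I$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
List the pairs $(i,r)$ with $r\in B_i$ in nondecreasing order of $r$. If the
$k$-th pair is $(i,r)$, then $k\le\sum_{j\in I}B_j(r)\le r$. At step $k$, let
agent $i$ take her best remaining object. Only $k-1<r$ objects are gone, so she
gets one that is at least as good as her object in position $r$. This defines the
required injections. The remaining objects are assigned arbitrarily.
\end{proof}

\begin{lemma}\label{lem:converse}
Let $\mathcal P_1,\dots,\mathcal P_n$ be partitions of $[m]$ into $d$ parts.
There are responsive preferences over the subsets of $O=[m]$, with a common
strict ranking and with $\trianglerighteq_i$ depending only on $\mathcal P_i$,
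that have the following property. If an assignment gives all agents in a set $I$
their 1-out-of-$d$ MMS, then there are compatible parts $B_i\in\mathcal P_i$,
$i\in I$.
\end{lemma}
\begin{proof}
All agents rank the objects in the order $1,2,\dots,m$. Let $g_i(S)=1$ if $S$ SD
dominates some part of $\mathcal P_i$, and $g_i(S)=0$ otherwise. Agent $i$
compares bundles by
\[
  u_i(S)=g_i(S)+\sum_{o\in S}3^{-o}.
\]
Adding an object or replacing one by a better one does not decrease $g_i$, and it
strictly increases the sum. So the preference is responsive.

Every part of $\mathcal P_i$ has utility at least $1$, and the sum is always less
than $1/2$. If $p$ gives agent $i$ her share, then $g_i(p(i))=1$, so
$p(i)\sd_i B_i$ for some $B_i\in\mathcal P_i$. Therefore
$\sum_{i\in I}B_i(t)\le\sum_{i\in I}|p(i)\cap[t]|\le t$.
\end{proof}

\begin{theorem}\label{th:char}
For all $n$, $m$ and $d$, the following are equivalent.
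\begin{enumerate}
\item Every instance with $n$ responsive agents and $m$ objects has an assignment
that gives every agent her 1-out-of-$d$ MMS.
\item From any $n$ partitions of $[m]$ into $d$ parts, one part of each can be
selected so that the selected parts are compatible.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:converse} shows that the first statement implies the second. For
the other direction, write an MMS partition of each agent in terms of her own
positions, select compatible parts, and apply Lemma~\ref{lem:pick}.
\end{proof}

Adding the position $m+1$ to one part of each partition cannot make the selection
easier. So $\slack(n,m)$ is nondecreasing in $m$.

\begin{example}\label{ex:two}
Let $n=d=2$ and $m=6$, and consider the partitions
\begin{align*}
1:&\quad \{1,2\},\ \{3,4,5,6\}\\
2:&\quad \{1,3,5\},\ \{2,4,6\}.
\end{align*}
Selecting $\{1,2\}$ violates compatibility at $t=2$, and selecting $\{3,4,5,6\}$
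violates it at $t=6$, whichever part is selected for agent $2$. So two responsive
agents cannot always be given their 1-out-of-$2$ MMS.
\end{example}

\section{Existence and computation}\label{sec:upper}

We prove a more general selection theorem, which also covers unequal
entitlements. A \emph{$b$-claim} is a probability distribution over subsets of
$[m]$ in which every position appears with probability at most $b$. Under such a
distribution, the expectation of $B(t)$ is at most $bt$ for every $t\ge1$. The
uniform distribution over the parts of a partition into $d$ parts is a
$1/d$-claim. Throughout this section,
\[
  \Lambda=3\lceil\log m\rceil+1\qquad\text{and}\qquad\kappa=\log(2+n/\Lambda).
\]

\begin{theorem}\label{th:select}
Suppose that each agent $i$ holds a $b_i$-claim, and let $b=\max_i b_i$. If
\[
  \sum_{i\in N}b_i+21\,\Lambda\kappa\,b\le1,
\]
then one set from the support of each claim can be selected so that the selected
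sets are compatible. For explicitly listed claims with rational probabilities,
this takes polynomial time.
\end{theorem}

If the support of a claim contains the empty set, we select it and remove the
agent. For each remaining agent, $1\le\mathbb E|B|\le b_im$. We may therefore
assume that $1/m\le b\le1$ and that there are at most $m$ agents.

The proof has two phases. The first phase serves almost all agents with almost no
waste. The second phase serves the few who are left and wastes a constant factor.

\subsection{Serving almost all agents}

We give every agent an extra option $\bot$, which means that she is postponed,
and we set $\bot(t)=0$. A \emph{fractional selection} $x$ specifies for each agent
$i$ a distribution $(x_{iB})_B$ over $\bot$ and the support of her claim. Its
\emph{load} and its \emph{postponed mass} are
\[
  \ell_x(t)=\sum_{i}\sum_B x_{iB}\,B(t)
  \qquad\text{and}\qquad
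  z(x)=\sum_i x_{i\bot}.
\]
An agent is \emph{settled} if her distribution is concentrated on one option,
which may be $\bot$.

We use the following fact twice. Consider the polytope given by nonnegativity,
one equation per agent saying that her variables sum to $1$, and $r$ further
equations. At a vertex, the number of positive variables exceeds the number of
agents by at most $r$. In particular, at most $r$ agents are unsettled.

\begin{lemma}\label{lem:halve}
Let $x$ be a fractional selection with $F\ge4\Lambda$ unsettled agents. Then there
is a fractional selection $x'$ with at most $F/2$ unsettled agents such that
\[
  z(x')\le z(x)+4\Lambda
  \qquad\text{and}\qquad
  \ell_{x'}(t)\le\ell_x(t)+bt\quad\text{for all }t\in[m].
\]
\end{lemma}
\begin{proof}
We leave the settled agents unchanged. Let $U$ be the set of unsettled agents,
and let $\ell(t)$ be their contribution to $\ell_x(t)$. Put
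\[
  \varepsilon=4\Lambda/F\le1
  \qquad\text{and}\qquad
  \lambda(t)=\ell(t)+bt.
\]
The function $\lambda$ is increasing, with $\lambda(1)\ge1/m$ and
$\lambda(m)\le Fm+m\le2m^2$. Hence $\lambda(m)/\lambda(1)\le 2m^3\le 2^\Lambda$.

Partition $[m]$ into intervals from left to right. An interval that starts at
$t^-$ ends at the largest $t^+$ with
$\lambda(t^+)\le(1+\varepsilon)\lambda(t^-)$. If there are $r$ intervals, then
$(1+\varepsilon)^{r-1}\le2^\Lambda$. Since $\log(1+\varepsilon)\ge\varepsilon$ on
$[0,1]$, we get $r\le1+\Lambda/\varepsilon=1+F/4$.

For every $i\in U$, divide the probability of each option other than $\bot$ by
$1+\varepsilon$, and move the difference to $\bot$. This increases the postponed
mass by at most $\varepsilon F=4\Lambda$. The load of $U$ becomes
$\ell(t)/(1+\varepsilon)$.

Now consider all distributions for the agents in $U$ that have this postponed
mass and this load at the right endpoint of every interval. They form a nonempty
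polytope. Let $x'$ be given by one of its vertices. At most
$r+1\le F/4+2\le F/2$ agents are unsettled, because $F\ge4\Lambda\ge16$.

Let $\ell'$ be the load of $U$ under $x'$. It is nondecreasing, so for $t$ in an
interval $[t^-,t^+]$,
\[
  \ell'(t)\le\ell'(t^+)=\frac{\ell(t^+)}{1+\varepsilon}
  \le\frac{\lambda(t^+)}{1+\varepsilon}\le\lambda(t^-)\le\lambda(t)=\ell(t)+bt.
  \qedhere
\]
\end{proof}

\subsection{Serving the remaining agents}

\begin{lemma}\label{lem:few}
For every set $I$ of agents, one set $B_i$ from the support of each of their
claims can be selected so that
\[
  \sum_{i\in I}B_i(t)\le4(|I|+\Lambda)\,bt\qquad\text{for all }t\in[m].
\]
\end{lemma}
\begin{proof}
For $s=0,\dots,\lceil\log m\rceil$, let $a_s(B)=B(2^s)/(b2^s)$. We call the
indices $s$ \emph{rows}. There are at most $\Lambda$ of them. Under each claim,
$a_s(B)$ has expectation at most $1$. By Markov's inequality, the event
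\begin{equation}\label{eq:light}
  \sum_s a_s(B)\le2\Lambda
\end{equation}
has probability at least $1/2$. Condition each claim on this event, and call the
resulting distributions $x$. The \emph{value} of row $s$ is
$\sum_{i\in I}\sum_B x_{iB}a_s(B)$. It is at most $2|I|$.

We round $x$ while increasing each value by at most $2\Lambda$. Initially all rows
are \emph{kept}. Consider the polytope of distributions that are zero wherever
$x$ is zero and that give each kept row its current value. Replace $x$ by a
vertex of this polytope. If no row is kept, every agent is settled and we stop.

Otherwise, let $r\ge1$ be the number of kept rows, $U$ the set of unsettled
agents, and $V$ the set of their positive variables. Then
\[
  \sum_{(i,B)\in V}(1-x_{iB})=|V|-|U|\le r.
\]
Together with \eqref{eq:light}, this shows by averaging that some kept row $s$
satisfies
\[
  \sum_{(i,B)\in V}a_s(B)(1-x_{iB})\le2\Lambda.
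\]
We stop keeping this row and repeat. From now on only variables in $V$ can
change, and none can exceed $1$. So the value of row $s$ never rises more than
$2\Lambda$ above its initial value.

The final selection satisfies $\sum_{i\in I}B_i(2^s)\le(2|I|+2\Lambda)b2^s$ for
every row $s$. For $t\in[m]$, use the row with $t\le2^s<2t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:select}]
Start with the claims themselves. They form a fractional selection with postponed
mass $0$ and load at most $t\sum_ib_i$. Apply Lemma~\ref{lem:halve} until fewer
than $4\Lambda$ agents are unsettled, and let $k$ be the number of applications.
If $k\ge1$, then $n/2^{k-1}\ge4\Lambda$, so $k+1\le\log(n/\Lambda)$. Thus
$k+1\le\kappa$ in all cases.

Every agent who is settled on a set is given that set. These sets have total load
at most $(\sum_ib_i+kb)t$. Let $I$ consist of the other agents. At most
$4\Lambda k$ of them are settled on $\bot$, and fewer than $4\Lambda$ are
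unsettled. Hence $|I|\le4\Lambda\kappa$. Lemma~\ref{lem:few} selects sets for $I$
with total load at most $20\Lambda\kappa bt$. Altogether the load at $t$ is at most
\[
  \Bigl(\sum_ib_i+kb+20\Lambda\kappa b\Bigr)t
  \le\Bigl(\sum_ib_i+21\Lambda\kappa b\Bigr)t\le t.
\]

The algorithm computes $O(\log m)$ vertices of polytopes with polynomially many
variables. Their coefficient matrices are determined by the numbers $B(t)$. Each
step multiplies the common denominator of $x$ by an integer with polynomially
many bits. So the running time is polynomial.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $c=\lceil21\Lambda\kappa\rceil=O(\log m\cdot\log(2+n/\log m))$.
\begin{enumerate}
\item If each agent submits a ranking and a partition of $O$ into $d\ge n+c$
bundles, then an assignment in which each agent's allocation SD dominates one of
her bundles can be computed in polynomial time.
\item $\slack(n,m)\le c$.
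\item $\loss(n,m)\le c$. Moreover, the agents who are left out can be prescribed.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part follows from Theorem~\ref{th:select} with $b_i=1/d$, and
Lemma~\ref{lem:pick}. Applying it to MMS partitions gives the second part. For the
third part, assume $c<n$, and apply the first part with $d=n$ to any $n-c$ agents.
\end{proof}

The algorithm takes the partitions as input. Finding an MMS partition is a
separate task, whose difficulty depends on how the preference is represented. An
agent's guarantee depends only on her own submission and not on what the others
submit.

\section{Lower bounds}\label{sec:lower}

In this section, we show that Corollary~\ref{cor:upper} is optimal up to a
constant factor.

\begin{theorem}\label{th:lower}
There is a constant $\gamma>0$ such that, for all sufficiently large $n$ and all
$m$ with $n^3\le m\le2^n$,
\[
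  \slack(n,m),\ \loss(n,m)\ \ge\ \gamma\,\log m\cdot\log(2+n/\log m).
\]
This holds even if all agents have the same strict ranking and there are only two
different preferences over bundles.
\end{theorem}

Half of the agents will have bundles that are spread evenly over the ranking.
Whatever they are given, they use up half of every relevant initial segment. The
other agents must fit into the remaining half. Their bundles lie on about
$\log m$ levels, and each level forces a loss of order $\log(2+n/\log m)$.

\subsection{Three orders}

For $r\in\{0,1,2\}$, let \emph{order $r$} be the lexicographic order on
$\{0,1,2\}^D$ in which the digits are ranked $r,r+1,r+2$ modulo $3$. These are the
permutations of \citet{NNN12}, who proved the next lemma for $\chi$ with values
$\pm1$. Several agents may select the same part, so we need all odd values, and we
include a proof. We write $\chi(P)=\sum_{\tau\in P}\chi(\tau)$.

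\begin{lemma}\label{lem:three}
Let $\chi$ assign an odd integer to every element of $\{0,1,2\}^D$, and let
$\Delta$ be the sum of these integers. There are possibly empty initial segments
$P_0,P_1,P_2$ of the orders $0,1,2$ such that
\[
  \chi(P_0)+\chi(P_1)+\chi(P_2)\ge D+2+\min(\Delta,2\Delta).
\]
\end{lemma}
\begin{proof}
We use induction on $D$. Note that $\Delta$ is odd. For $D=0$, take all segments
full if $\Delta\ge1$ and all empty if $\Delta\le-1$.

Let $D\ge1$, and let $a_k$ be the sum of $\chi$ over the strings with first digit
$k$. Indices are taken modulo $3$, and each $a_k$ is odd. Fix $k$. In each order,
take all strings that precede those with first digit $k$, followed by the segment
that the induction hypothesis provides among the strings with first digit $k$.
The digit $k+1$ precedes $k$ in one of the orders, and the digit $k+2$ precedes
$k$ in two. So the three segments have total at least $D+1+M_k$, where
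\[
  M_k=a_{k+1}+2a_{k+2}+\min(a_k,2a_k).
\]
If two of $a_0,a_1,a_2$ are positive, choose $k$ with $a_k,a_{k+2}>0$. Then
$M_k=\Delta+a_{k+2}\ge\Delta+1$. Otherwise two of them are negative, and we choose
$k$ with $a_k,a_{k+1}<0$. Then $M_k=2\Delta-a_{k+1}\ge2\Delta+1$. In both cases
$M_k\ge\min(\Delta,2\Delta)+1$.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:construction}
Let $R=3^D\le d$, $K=\lfloor d/R\rfloor$, and $m\ge6d^22^K$. There are $d$ agents,
each holding one of two partitions of $[m]$ into $d$ parts, with the following
property. If compatible parts are selected for some of the agents, then at least
\[
  \frac{K(D+2)-19}{150}
\]
agents are left without a part.
\end{proposition}
\begin{proof}
\emph{The partitions.}
For $s=1,\dots,K$, let $T_s$ be a copy of $\{0,1,2\}^D$ with its three orders. Let
$T_0$ be a set of $d-KR<R$ further indices with three arbitrary orders. There are
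$d$ indices in total.

We lay out the positions $1,2,\dots$ in consecutive \emph{levels} $s=0,\dots,K$.
Level $s$ consists of three consecutive \emph{rounds} $r=0,1,2$. Round $r$ has one
\emph{block} of $w_s=2^sd$ consecutive positions for each index in $T_s$, and the
blocks are arranged according to order $r$. Level $s$ ends at a position smaller
than $6Rw_s$. In particular, all levels fit into $[m]$.

The \emph{block partition} has one part for each index, namely the union of its
three blocks. Positions after the last level are added to an arbitrary part and
play no role. The \emph{spread partition} consists of the residue classes modulo
$d$. We give the spread partition to $\lceil d/2\rceil$ agents and the block
partition to $\lfloor d/2\rfloor$ agents.

\medskip\noindent
\emph{What compatibility implies.}
Consider a compatible selection that leaves out $j$ spread agents and $u$ block
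agents. For an index $\tau$, let $y(\tau)$ be the number of agents for whom its
part is selected, and put $\chi(\tau)=2y(\tau)-1$. Let $\Delta_s=\chi(T_s)$. Then
\begin{equation}\label{eq:count}
  \sum_{s=0}^K\Delta_s=2(\lfloor d/2\rfloor-u)-d\ge-(2u+1).
\end{equation}

Let $t$ be a block boundary in level $s$, where the start and the end of the level
are both allowed. Let $\ell(t)$ be the load of the selected block parts at $t$.
Since $d$ divides $t$, every spread part has load exactly $t/d$. Compatibility
gives $\ell(t)\le t/2+jt/d$. As $t<6Rw_s$, it follows that
\begin{equation}\label{eq:excess}
  \frac{2\ell(t)-t}{w_s}\le\theta,\qquad\text{where }\theta=\frac{12jR}{d}.
\end{equation}
The numerator $2\ell(t)-t$ is the sum, over the blocks contained in $[t]$, of the
block's size times the value of $\chi$ at its index.

Let $E_s$ be the left side of \eqref{eq:excess} at the end of level $s$. Then
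\[
  E_0=3\Delta_0
  \qquad\text{and}\qquad
  E_s=E_{s-1}/2+3\Delta_s\quad(s\ge1).
\]
Put $G_s=\theta-E_s\ge0$ and $G=\sum_{s=0}^KG_s$. We bound $G$ from both sides.

\medskip\noindent
\emph{Every level wastes capacity.}
Fix $s\ge1$, and let $P_0,P_1,P_2$ be the segments given by Lemma~\ref{lem:three}
for $T_s$. Applying \eqref{eq:excess} at the end of $P_r$ in round $r$ gives
\[
  E_{s-1}/2+r\Delta_s+\chi(P_r)\le\theta.
\]
Summing over $r=0,1,2$ and using the lemma, we obtain
\[
  D+2\le3\theta-\tfrac32E_{s-1}-\min(4\Delta_s,5\Delta_s).
\]
We have $-E_{s-1}\le G_{s-1}$ and
$3\Delta_s=\theta/2-G_s+G_{s-1}/2\ge-G_s$. Hence
$D+2\le3\theta+\frac32G_{s-1}+\frac53G_s$. Summing over $s=1,\dots,K$ yields
\begin{equation}\label{eq:waste}
  K(D+2)\le3\theta K+\tfrac{19}{6}G.
\end{equation}

\medskip\noindent
\emph{Wasted capacity leaves agents out.}
By the recurrence for $E_s$, and since $K\ge1$,
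\[
  3\sum_{s=0}^K\Delta_s=E_K+\frac12\sum_{s=0}^{K-1}E_s
  \le\Bigl(1+\frac K2\Bigr)\theta-\frac G2\le\frac32\theta K-\frac G2.
\]
Together with \eqref{eq:count}, this gives $G\le3\theta K+12u+6$. Substitute this
into \eqref{eq:waste}. Since $RK\le d$, we have $\theta K\le12j$, and therefore
\[
  K(D+2)\le\tfrac{25}{2}\theta K+38u+19\le150(j+u)+19.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $L=\log m$ and $h=L\log(2+n/L)$. We have $3\log n\le L\le n$. Consider any $d$
with $n\le d\le2n$, and let $K^*=\lfloor\log(m/(6d^2))\rfloor$. Since
$m/(6d^2)\ge m^{1/3}/24$, for large $n$ we have
\[
  6\le L/4\le K^*<L\le d.
\]
Let $R=3^D$ be the least power of $3$ with $d/R\le K^*$. Then $R>1$, so
$d/R>K^*/3$. Thus $R\le d$, and $K=\lfloor d/R\rfloor$ satisfies
$L/24\le K\le K^*$. In particular, Proposition~\ref{prop:construction} applies.

Also $R\ge n/L\ge1$, so $3^{D+2}\ge2+n/L$ and $D+2\ge\frac12\log(2+n/L)$. Hence
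$K(D+2)\ge h/48$. For large $n$, every compatible selection therefore leaves out
at least $c=\lceil h/14400\rceil$ of the $d$ agents. By Lemma~\ref{lem:converse},
there are responsive preferences, of two kinds and with a common ranking, for
which no assignment gives more than $d-c$ of these agents their 1-out-of-$d$ MMS.

Taking $d=n$ shows that $\loss(n,m)\ge c$. Next, $h\le L\log(3n/L)\le3n$, so
$c\le n$ and we may take $d=n+c-1$. Then at most $n-1$ agents can receive their
share. Keeping any $n$ of the $d$ agents gives an instance in which some agent
misses her 1-out-of-$(n+c-1)$ MMS in every assignment. Thus $\slack(n,m)\ge c$.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $m=m(n)$. Then $\slack(n,m)=o(n)$ if and only if $m=2^{o(n)}$.
\end{corollary}
\begin{proof}
If $\log m=o(n)$, apply Corollary~\ref{cor:upper} and the fact that
$x\log(2+1/x)\to0$ as $x\to0$. Otherwise there is $\delta\in(0,1]$ with
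$m\ge2^{\delta n}$ for infinitely many $n$. For these $n$, Theorem~\ref{th:lower}
and monotonicity in $m$ give
$\slack(n,m)\ge\slack(n,\lfloor2^{\delta n}\rfloor)=\Omega(n)$.
\end{proof}

\begin{remark}
Multiplicative approximation does not avoid the lower bound. In
Lemma~\ref{lem:converse}, the sum in $u_i$ may be scaled by any positive constant
below $1$. The agents who are left out then receive an arbitrarily small fraction
of the utility of their share.
\end{remark}

\subsection{Very many objects}

For $m\ge2^n$, Corollary~\ref{cor:upper} shows that $d=O(\log m)$ suffices. The
following extension of Example~\ref{ex:two} shows that
$d=\Omega(\log m/\log\log m)$ is necessary. It is a quantitative form of the
non-existence result of \citet{HSS22}.

\begin{proposition}\label{prop:huge}
If $n\ge2$, $d\ge2$ and $m\ge2d^d$, then the 1-out-of-$d$ MMS cannot be guaranteed
to $n$ responsive agents.
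\end{proposition}
\begin{proof}
The parts of agent $1$ are consecutive blocks of sizes $d,d^2,\dots,d^d$, with the
remaining positions added to the last part. The parts of agent $2$ are the residue
classes modulo $d$. Suppose that the $s$-th part of agent $1$ is selected, and let
$t=d+\dots+d^s$. The two agents have total load $d^s+t/d=t+1$ at $t$. So no
selection is compatible, and Theorem~\ref{th:char} applies.
\end{proof}

\section{Extensions}

In this section, we add two further requirements to the positive result.

\subsection{Pareto optimality}

If $q(i)\sd_i p(i)$ and $p(i)$ SD dominates one of agent $i$'s submitted bundles,
then so does $q(i)$. \citet[Section~7.1]{AGMW15} show that from any assignment $p$
one can compute in polynomial time an assignment $q$ that is Pareto optimal with
respect to SD and satisfies $q(i)\sd_i p(i)$ for all $i$. We obtain the following.

\begin{corollary}
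The assignment in Corollary~\ref{cor:upper} can be required to be Pareto optimal
with respect to SD, and it can still be computed in polynomial time.
\end{corollary}

\subsection{Unequal entitlements}

Let agent $i$ have entitlement $e_i>0$, where $\sum_ie_i=1$. The \emph{AnyPrice
share} of \citet{BEF21} has an ordinal formulation. An agent receives her AnyPrice
share at level $b$ if every lottery over bundles that contains each object with
probability at most $b$ has a bundle in its support to which she weakly prefers
her allocation. This implies the 1-out-of-$d$ MMS whenever $1/d\le b$.

\begin{corollary}\label{cor:aps}
Let $\eta=21\Lambda\kappa\max_ie_i$, and suppose that $\eta<1$. Then every
instance with responsive preferences has an assignment that gives each agent $i$
her AnyPrice share at level $(1-\eta)e_i$.
\end{corollary}
\begin{proof}
Let $b_i=(1-\eta)e_i$. For each agent, take a $b_i$-claim whose worst bundle is as
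good as possible. We have $\sum_ib_i+21\Lambda\kappa\max_ib_i\le1$. Now apply
Theorem~\ref{th:select} and Lemma~\ref{lem:pick}.
\end{proof}

For equal entitlements and $n^3\le m\le2^n$, Theorem~\ref{th:lower} shows that the
order of $\eta$ cannot be improved.

\section{Conclusions}

We have determined, up to a constant factor, how much the maximin share must be
relaxed when preferences are only known to respect rankings of the objects and
$n^3\le m\le2^n$. With polynomially many objects, $\Theta(\log^2n)$ extra bundles
are necessary and sufficient. Shares close to $1/n$ remain achievable until the
number of objects becomes exponential. The guarantee needs no utilities, since a
ranking and one partition per agent are enough to compute it.

Several questions remain. One is the order of $\slack(n,m)$ when $m$ is close to
$n$, or larger than $2^n$. Another is whether the same bounds hold for chores. Our
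first phase scales fractional demands down, and this has no direct counterpart
when all objects must be covered. Finally, it would be interesting to know whether
the guarantee can be combined with envy-freeness up to one object for all
responsive preferences.

\end{document}
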